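\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\free}[1]{\underline{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{A computer-free proof of the $1.375$-approximation\\ for Sorting By Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Background.}
A transposition exchanges two adjacent segments of a permutation, and \textsc{Sorting By Transpositions} (SBT) asks for a shortest sequence of transpositions leading to the identity. The best known approximation ratio is $1.375$. It goes back to Elias and Hartman, and Silva, Kowada, Rocco and Walter established it for all permutations. Both proofs depend on very large computer-generated case analyses.

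\smallskip\noindent\textbf{Results and conclusions.}
We prove the theorem by hand. The main observation is that two sorting sequences working on different parts of a permutation can often share a transposition. Two sequences that each remove four cycles in six moves then remove eight cycles in eleven. We obtain the ratio $1.375$ for every permutation, with no additive error, in time $O(n^5)$.
\end{abstract}

\section*{Background}

Two chromosomes with the same genes can be compared by counting the rearrangements needed to turn one gene order into the other. If the only rearrangement is the exchange of two adjacent segments, this is the problem of \textsc{Sorting By Transpositions} (SBT).

Bafna and Pevzner~\cite{BP} gave a lower bound in terms of cycles and a $1.5$-approximation, which Hartman and Shamir~\cite{HS} later simplified. Bulteau, Fertin and Rusu~\cite{BFR} proved that SBT is $\mathcal{NP}$-hard. Elias and Hartman~\cite{EH} reached the ratio $1.375$ through a computer search over configurations of cycles. Silva et al.~\cite{SKRW} found that this algorithm can exceed the ratio by one transposition. They gave an $O(n^6)$ algorithm that never does, with a proof consisting in part of more than $385{,}000$ generated cases. Alexandrino et al.~\cite{Alex} obtained time $O(n^5)$ by modifying the algorithm of Elias and Hartman. The lower bound of Bafna and Pevzner cannot support a smaller ratio~\cite{SKW}. A recent account of the area is given in~\cite{TD}.

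Every proof of the ratio $1.375$ that we know rests on one of the two computer searches. Here we give a proof that needs neither. From earlier work we take the circular point of view~\cite{Erik,HS}, the reduction to $3$-cycles~\cite{HP,LX,Chr}, and the encoding of $3$-cycles by words, a version of which appears in~\cite{BFR}. Full configurations, necklaces and the twisted necklace come from~\cite{EH}, and our gates are the open gates of an intersecting pair in that paper. The initial search for two consecutive $2$-moves is due to~\cite{EH,SKRW,Alex}. Our contribution is the argument that replaces the case analyses.

The paper proceeds as follows. After fixing notation, we describe a few elementary moves and show how two sequences can share a transposition. We then determine the configurations that resist these moves. An upper bound for the transposition distance and the approximation theorem (Theorem~\ref{th:main}) follow. We end by comparing the result with the earlier ones.

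\section*{Preliminaries}

An \emph{arrangement} is a cyclic sequence of distinct symbols together with a cyclic target order, in which the successor of $u$ is written $u^+$. A \emph{gap} is the position between two consecutive symbols. A \emph{transposition}, or \emph{move}, cuts three gaps and turns $PQR$ into $PRQ$. The distance $d_t(\pi)$ is the least number of moves that bring $\pi$ into target order. A permutation $[\pi_1\dots\pi_n]$ is identified with the arrangement $(0\ \pi_1\dots\pi_n)$, where $u^+=u+1 \bmod (n+1)$. The two have the same transpositions. \emph{Reflection}, which reverses both the sequence and the target order, is a symmetry of the problem.

\subsection*{Cycles}

Map the gap after $u$ to the gap before $u^+$. Naming each gap by the symbol that follows it, we obtain a permutation $\sigma$, whose cycles are the \emph{cycles} of $\pi$. It is even, being a product of two cycles of the same length. A move multiplies $\sigma$ by a $3$-cycle on the three gaps it cuts. If $\pi$ has $N$ symbols and $c_{odd}$ cycles of odd length, its \emph{norm} is
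\[
\norm{\pi}=(N-c_{odd})/2 .
\]

\begin{lemma}[Bafna and Pevzner~\cite{BP}]\label{lem:lower}
A move changes the norm by at most $1$. Hence $d_t(\pi)\ge\norm{\pi}$.
\end{lemma}

As usual, a move that lowers the norm is called a \emph{$2$-move}.

\subsection*{Simplification}

If a symbol is deleted from the sequence and from the target order, every move becomes a move or does nothing. We may therefore insert symbols and sort the larger arrangement instead. In particular, we may \emph{split} a symbol into two symbols separated by a fixed gap. We may also glue two symbols across a fixed gap. Neither operation changes the norm or the distance.

\begin{lemma}\label{lem:simple}
By norm-preserving insertions and $2$-moves, any arrangement can be turned into one whose cycles have length $1$ or $3$. If it has a cycle of even length, at least one $2$-move is made.
\end{lemma}
\begin{proof}
Let $v$ lie in a cycle of length $k\ge4$. Insert a new symbol $z$ just before $v$ in the sequence and just before $\sigma^3v$ in the target order. The cycle is replaced by $(z\ \sigma v\ \sigma^2v)$ and a cycle $(v\ \sigma^3v\dots)$ of length $k-2$, so the norm is unchanged. Repeat until all lengths are at most $3$. The number of $2$-cycles is then even. A move on three of the four gaps of two $2$-cycles replaces them by a $3$-cycle and a fixed gap, and so is a $2$-move.
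\end{proof}

Until the section on the upper bound, we start from arrangements of this kind.

\subsection*{Configurations and components}

Give each $3$-cycle a \emph{letter} and write that letter in its three gaps. This yields a cyclic word, and the norm is the number of different letters. Capitals denote segments, which may contain letters that are not displayed.

A letter cuts the arrangement into three \emph{arcs}. Call a segment \emph{circular} if its first symbol is the successor of its last. Either all three arcs are circular, and the letter is \emph{unoriented}, or none is, and the letter is \emph{oriented}. An oriented letter $a$ is \emph{applied} by the $2$-move
\[
aP\,aQ\,aR\ \to\ PRQ .
\]
If segments are rearranged without cutting at a letter, that letter remains a $3$-cycle. It changes orientation exactly when the cyclic order of its three occurrences is reversed. In particular, it keeps its orientation if two of its occurrences lie in a segment that stays intact.

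A letter \emph{meets} a segment if it occurs in its interior. It \emph{links} the segment if it also occurs elsewhere. The same terms apply to unions of segments. Two letters \emph{cross} if one meets at least two arcs of the other. Crossing letters either \emph{interleave}, forming the word $ababab$, or \emph{intersect}. With suitable names, intersecting letters form the word
\begin{equation}\label{eq:pair}
b\,X\,b\,U\,a\,V\,b\,W\,a\,Y\,a\,Z .
\end{equation}
The arcs $X$ and $Y$ are the \emph{gates} of this pair. Thus an arc of a letter is a gate if some intersecting letter misses it. Reflection exchanges $a$ with $b$, $X$ with $Y$, and $U$ with $W$.

A \emph{configuration} is a set of letters, and a \emph{component} is a maximal configuration connected by crossings. The occurrences of the letters of a configuration cut the arrangement into \emph{blocks}. A letter that crosses no letter of a connected configuration lies in one of its blocks.

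The successor of the last symbol of a block is the first symbol of a block. If this rule orders the blocks in a single cycle, the configuration is \emph{closed}. Its blocks then form an arrangement of their own, and sorting them \emph{removes} the configuration. We need the following closed configurations, in which all letters are unoriented. Numbers now denote blocks.

\begin{itemize}
\item $N_k$ has the word $\prod_{i=1}^k a_ia_{i+1}a_i$, with indices modulo $k$. Its blocks form $k$ \emph{runs}:
\[
(3\ 2\ 1)(6\ 5\ 4)\cdots(3k\ \ 3k{-}1\ \ 3k{-}2).
\]
$N_2$ is the \emph{interleaving pair}. For $k\ge3$ we call $N_k$ a \emph{necklace}. Its gates are the pairs of consecutive blocks within a run.
\item The \emph{double pair} has the word $ababab\,cdcdcd$ and the blocks $0\ 5\ 4\ 3\ 2\ 1\ 6\ 11\ 10\ 9\ 8\ 7$.
\item The \emph{twisted necklace} $T$ is
\begin{equation}\label{eq:T}
p\,F\,r\,A\,p\,6\,q\,5\,p\,4\,q\,B\,r\,3\,s\,2\,r\,1\,s\,C\,q\,D\,s\,E ,
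\end{equation}
with target order $A\,F\,1\,2\,3\,E\,4\,5\,6\,D\,C\,B$. Reflection maps it to itself, exchanging $p$ with $s$, $q$ with $r$, $A$ with $C$, and $F$ with $D$.
\end{itemize}

\subsection*{Sequences of transpositions}

An \emph{$(x,y)$-sequence} consists of at most $x$ moves, possibly made after splitting symbols, that lower the norm by at least $y\ge1$. Its \emph{excess} is $8x-11y$. It is \emph{good} if its excess is at most $0$.

A configuration \emph{allows} a sequence if the sequence only rearranges pieces obtained by cutting at its letters and at fixed gaps. All other letters are carried along. Whether a configuration allows an $(x,y)$-sequence therefore depends only on its own word and orientations.

An arrangement is \emph{stable} if it has no oriented letter and no configuration of at most four letters allows a $(4,3)$-sequence. An arrangement that is not stable has a good sequence.

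Brackets mark the two segments exchanged by the next move. For example,
\[
0\,[5\ 4][3\ 2]\,1\ \to\ 0\ 3\,[2\ 5][4\ 1]\ \to\ 0\,[3\ 4][1\ 2]\,5\ \to\ 0\ 1\ 2\ 3\ 4\ 5 .
\]
So three moves reverse the cyclic order of any six segments, and this removes an interleaving pair.

\section*{An upper bound for SBT}

\subsection*{Auxiliary results}

\begin{lemma}\label{lem:link}
Let $\Omega$ be a nonempty union of disjoint segments that omits some symbol and contains the successor of the last symbol of each segment. Then some letter links $\Omega$. In particular, every arc of an unoriented letter is linked.
\end{lemma}
\begin{proof}
Otherwise $\sigma$ maps interior gaps of $\Omega$ to interior gaps of $\Omega$. Then $\Omega$ is closed under $u\mapsto u^+$, although the target order is a single cycle.
\end{proof}

Let $t$ denote an unoriented letter. We say that $k$ moves \emph{reach} $t\free{X}\,tM\,tY$ if, for every cyclic shift $\tilde X$ of the symbols of $X$, at most $k$ moves produce $\tilde XMY$. The underlined arc is called \emph{free}. Its shift can be chosen after we know what the next move needs. Applying an oriented letter that does not meet $X$ leaves $X$ free.

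\begin{lemma}[Contraction]\label{lem:contract}
If $a$ and $b$ in \eqref{eq:pair} are unoriented, two moves reach either of
\[
t\free{X}\ t\,VUZW\ tY \qquad\text{and}\qquad tX\ t\,UZWV\ t\free{Y}.
\]
\end{lemma}
\begin{proof}
For any factorization $X=X_1X_2$, make the moves
\[
[ZX_1][X_2U]VWY\ \to\ X_2[UZ][X_1V]WY\ \to\ X_2X_1\,VUZW\,Y .
\]
The arcs $UV$, $ZXU$, $WYZ$ and $VW$ are circular. So the three gaps joining $V,U,Z,W$ are now fixed, and $VUZW$ is circular, as are $X$ and $Y$. The second form follows by reflection.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $k$ moves reach $t\free{X}\,tM\,tY$ and that $c$ links $X$.
\begin{enumerate}
\item[(a)] If $c$ is unoriented, $X=X_1cX'cX_2$ and $M=M_1cM_2$, then $k+1$ moves reach
\[t\free{X'}\ t\,M_1X_2X_1M_2\ tY.\]
\item[(b)] If $c$ is unoriented, $X=X_1cX_2$ and $M=M_1cM'cM_2$, then $k+1$ moves produce
\[t\,X_2X_1M_2M_1\ tM'\ tY.\]
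\item[(c)] Unless $c$ is unoriented and meets both $M$ and $Y$, one more letter can be eliminated with $k+1$ moves in all.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), given $X'=X'_1X'_2$, shift $X$ to $X'_2X_2X_1X'_1$ and move $X_2X_1$ between $M_1$ and $M_2$. For (b), shift $X$ to $X_2X_1$ and move $M_2$ in front of $M_1$. In both cases the stated word follows from the circularity of the arcs of $t$ and $c$. For (c), apply $c$ if it is oriented. Otherwise use (a), (b) or their reflections.
\end{proof}

Note that $N_3$ allows a $(4,3)$-sequence. Its third letter meets $X$, $Y$ and $Z$ in \eqref{eq:pair}, so contraction makes it oriented, and applying it makes $t$ oriented.

\begin{lemma}\label{lem:inter}
In a stable arrangement, every interleaving pair is a component.
\end{lemma}
\begin{proof}
Write the pair as $B_0\,a\,B_1\,b\,B_2\,a\,B_3\,b\,B_4\,a\,B_5\,b$, and let $\pi'$ be the result of removing it. A letter meeting three blocks would be oriented in $\pi'$, which gives a $(4,3)$-sequence. So every other letter meets at most two blocks. In particular, no letter interleaves two others.

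Suppose that $c$ meets two blocks. By symmetry, $B_0=FcXcA$ and $B_j=GcH$ with $j\in\{1,2,3\}$.

\step{Step 1: $j=1$.}
If $j=2$, contract $c,a$ with $X$ free. Then $b$ is oriented, and we apply it. If $j=3$, contract $c,b$ and apply $a$. These three moves reach, respectively,
\[
t\free{X}\ t\,B_1FH\ t\,B_3GAB_5B_4
\qquad\text{and}\qquad
t\free{X}\ t\,B_2B_1FH\ t\,B_4GAB_5 .
\]
In both cases the arcs of $t$ hold the same pieces as the arcs of $c$ in $\pi'$, but the three arcs come in the opposite cyclic order. All letters of $\pi'$ are unoriented, so a letter meeting all three arcs of $t$ is oriented. Lemmas~\ref{lem:link} and~\ref{lem:free}(c) complete a $(4,3)$-sequence. Thus a letter can meet two blocks only if they are consecutive.

\step{Step 2: every letter $d$ linking $X$ occurs once in each of $B_5$, $X$ and $A$.}
Put $Y=B_3\,b\,B_4$. Contracting $c,a$ reaches either of
\begin{equation}\label{eq:two}
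t\free{X}\ t\,GAB_5\,b\,FH\,b\,B_2\ tY
\qquad\text{and}\qquad
tX\ t\,AB_5\,b\,FH\,b\,B_2G\ t\free{Y}.
\end{equation}
By Step 1, no letter meets both $X$ and $Y$. Hence no letter occurs exactly twice in $X$ or exactly twice in $Y$, since parts (a) and (c) of Lemma~\ref{lem:free} would give a $(4,3)$-sequence. So $d$ occurs once in $X$ and twice in $G\cup A\cup B_5\cup F\cup H$.

Suppose that $d$ occurs twice in $G\cup A$, or once in each of $F$ and $H$. Then $c,d$ intersect, and one of their gates contains $bB_2\,aYa\,B_5b$ but not the third $a$. Contract $c,d$ with that gate free. Then use Lemma~\ref{lem:free}(a) on $a$ and (c) on $b$. This is a $(4,3)$-sequence.

Suppose that $d$ meets $F\cup H$ in any other way. Then $d$ is still unoriented in the first word of \eqref{eq:two}. Lemma~\ref{lem:free}(b), used on $d$, exchanges the order of the two displayed occurrences of $b$. So $b$ becomes oriented, and again we have a $(4,3)$-sequence.

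Therefore $d$ occurs in $X$, in $B_5$, and a third time in $B_5$ or $A$. Suppose that it occurs twice in $B_5$. Apply what we have just proved to $d$ in place of $c$. A letter $d'$ linking the arc of $d$ inside $B_5$ occurs once in that arc, once in $B_4$, and a third time either in $B_4$ or later in $B_5$. It cannot occur twice in $B_4\subset Y$, so the second alternative holds. In the second word of \eqref{eq:two}, the reflection of Lemma~\ref{lem:free}(b), used on $d'$, exchanges the order of the two occurrences of $d$ in $B_5$. Then $d$ is oriented, a contradiction.

\step{Step 3.}
By symmetry, Step 2 gives the following statement for every interleaving pair.
\begin{quote}
$(*)$ If a letter occurs twice in $B_i$ and once in $B_{i\pm1}$, then every letter linking its arc inside $B_i$ interleaves it, and occurs twice in $B_i$ and once in $B_{i\mp1}$.
\end{quote}
Fix $d$ as in Step 2. Displaying only two of their blocks, the four letters form the word
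\[
cdcd\ S\ ac\ baba\ S'\ db .
\]
A half-turn of this word exchanges the pairs $\{a,b\}$ and $\{c,d\}$. By $(*)$, no fifth letter links any of the four arcs $cdc$, $dcd$, $bab$, $aba$.

Suppose that a fifth letter $e$ meets two blocks of $\{a,b\}$ and occurs twice in $B_i$. Let $e'$ be the letter interleaving it given by $(*)$. Neither $e$ nor $e'$ links $B_2\,a\,B_3$ or $B_3\,b\,B_4$, which forces $i=0$. Symmetrically, a fifth letter meeting two blocks of $\{c,d\}$ occurs twice in the block containing $baba$, which is disjoint from $B_0$. So each of $e,e'$ lies in a single block of $\{c,d\}$, and it is the same block because they cross. But no block of $\{c,d\}$ overlaps all of $B_5$, $B_0$ and $B_1$.

Hence no fifth letter crosses either pair, and $S\cup S'$ is not linked. On the other hand, one arc of $d$ starts with $S$ and ends with $S'$, and one arc of $a$ starts with $S'$ and ends with $S$. Both arcs are circular, which contradicts Lemma~\ref{lem:link}.
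\end{proof}

\begin{lemma}\label{lem:gate}
In a stable arrangement, let $a,b$ be as in \eqref{eq:pair}, and let $c$ occur exactly twice in one of their gates. Then exactly one letter $d$ links the arc of $c$ inside that gate. It also occurs exactly twice in the gate, alternating with $c$. One of $c,d$ has its third occurrence in the other gate, and the other has it in $Z$. The four letters form a twisted necklace.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inter}, no two letters of this component interleave. By reflection, let the gate be $X$. Let $X'$ be the arc of $c$ inside it, and let $d$ link $X'$. Contract $a,b$ with $X$ free and use Lemma~\ref{lem:free}(a), or its reflection, on $c$. By stability and Lemma~\ref{lem:free}(c), $d$ is now unoriented and meets all three arcs of $t$.

This is impossible if $d$ occurred three times in $X$. If it occurred once in $X$, it also met $Y$ and $VUZW$. As it interleaves neither $a$ nor $b$, it met $Z$, and so it would now be oriented. Hence $d$ occurs twice in $X$ and alternates with $c$ there.

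Moreover, one of the two letters, say $m$, has its third occurrence in $VUZW$, and the other, say $y$, has it in $Y$. Since $d$ is still unoriented, their order in $X$ is $mymy$. Since they do not interleave, the third $m$ lies in $Z$. The word is $m\,b\,mymy\,baba\,y\,a$, which is \eqref{eq:T}.

Finally, suppose that two letters link $X'$. Their third occurrences are both in $Y$ or both in $Z$, and their arcs inside $X$ contain the same occurrence of $c$. So one of them links that arc of the other. This contradicts what we have just proved about third occurrences.
\end{proof}

\begin{lemma}\label{lem:small}
Arrangements of norm $1$, $2$, $3$ have distance at most $1$, $3$, $4$, respectively. A closed configuration of four letters, containing an interleaving pair crossed by a third letter, can be removed in five moves.
\end{lemma}
\begin{proof}
For the first claim, Lemma~\ref{lem:simple} and induction let us assume that all cycles are fixed gaps or unoriented letters. By Lemma~\ref{lem:link}, one letter is impossible, two letters interleave, and three letters form a single component. Suppose that three letters form a stable arrangement. By Lemma~\ref{lem:inter}, none interleave, so two of them are as in \eqref{eq:pair}. The third links $X$ and $Y$, occurs once in each by Lemma~\ref{lem:gate}, and hence meets $Z$. This is $N_3$, which is not stable.

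In the second claim, the arrangement of the blocks is not stable, by Lemma~\ref{lem:inter}. So $1+4$ or $4+1$ moves sort it.
\end{proof}

\subsection*{Sharing a transposition}

Cut a block $I$ of a configuration into two pieces $I'I''$. A sequence is \emph{open at $I$} if it only rearranges $I'$, $I''$ and the other blocks, some move separates $I'$ from $I''$, and $I$ is whole again at the end. The first move separating the pieces is the \emph{opening move}. The result does not depend on where $I$ is cut, so the cut may be placed at any gap of $I$.

The next lemma is the central observation. It concerns only the movement of blocks, and makes no assumption on the cycles inside them.

\begin{lemma}[Sharing]\label{lem:share}
Let $\mathcal S$ be a sequence of $\ell$ moves on $\pi$ that is open at a block $I$ of a configuration $\Delta$. There is an occurrence $\gamma$ of a letter of $\Delta$, depending only on $\mathcal S$, with the following property. If any segment $J$ of $I$ is displaced to the gap $\gamma$, then $\ell$ moves still suffice to produce the result of $\mathcal S$ on $\pi$. If the opening move is the first move, $\gamma$ is one of its cuts.
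\end{lemma}
\begin{proof}
Write the opening move as $I'[I''K][L]M$, where $K,L,M$ consist of whole blocks and $K,M$ may be empty. Let $\gamma$ be the gap of $\pi$ that follows the last block of $IK$. Write $I=I_1JI_2$. Run $\mathcal S$ with $I_1I_2$ in place of $I$ and with $J$ attached to the end of that block. Replace the opening move by
\[
I_1\,[I_2K][JL]\,M\ \to\ I_1J\,L\,I_2K\,M .
\]
This is what $\mathcal S$ produces when $I'=I_1J$ and $I''=I_2$. Now continue with $\mathcal S$.
\end{proof}

So a move that would return $J$ from $\gamma$ to $I$ just before $\mathcal S$ can be omitted. To use this, we need open sequences. A \emph{unit} is a necklace, a twisted necklace or a double pair.

\begin{lemma}\label{lem:open}
At each of its blocks, a unit has an open $(4,3)$-, $(6,4)$- or $(7,5)$-sequence. Each of these has excess at most $4$.
\end{lemma}
\begin{proof}
\emph{(1) A block in a gate of $N_3$, $N_4$, $N_5$ or $T$.} This covers all their blocks except the block $E$ of $T$. Contract the corresponding pair with this gate free, shifting it at a fixed gap in the chosen block. Then sort the new blocks. For $N_3$ this takes two further moves. For $N_4$ and $T$ it takes four, by Lemma~\ref{lem:small}. For $N_5$ the new word is $t\,z\,t\,dedeze z\,t\,d$. Its letters $d,e,z$ form $N_3$, so $4+1$ further moves suffice.

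\step{(2) The block $E=E'E''$ of $T$.} In the following sequence, the second arrow stands for the three moves that reverse six segments.
\begin{equation}\label{eq:openT}
\begin{aligned}
&F\,[A\ 6\ 5\ 4\ B\ 3\ 2][1\ C\ D\ E']\,E''\\
\to\ &(F\ 1\ C)(D\ E'\ A)(6)(5)(4)(B\ 3\ 2\ E'')\\
\xrightarrow{3}\ &F\ 1\,[C\ B\ 3][2\ E''\ 4\ 5\ 6\ D]\,E'\ A\\
\to\ &E'\,[A\ F\ 1\ 2][E''\ 4\ 5\ 6\ D\ C\ B]\,3\\
\to\ &E\ 4\ 5\ 6\ D\ C\ B\ A\ F\ 1\ 2\ 3 .
\end{aligned}
\end{equation}

\step{(3) $N_k$ with $k\ge6$.} Number the blocks so that the chosen one lies in the last run. Let $D$ be the segment $15\ 14$, and let $K$ extend from block $13$ to the end of the last run. For any cut $K=K'K''$, make the moves
\begin{equation}\label{eq:long}
\begin{aligned}
&K'\,[K''\ 3\ 2\ 1\ 6][5\ 4\ 9\ 8]\,7\ 12\ 11\ 10\ D\\
\to\ &K'\ 5\ 4\ 9\ 8\ K''\ 3\ 2\,[1\ 6\ 7\ 12][11\ 10\ D]\\
\to\ &K'\ 5\ 4\ 9\,[8\ K''\ 3\ 2\ 11][10\ D\ 1\ 6\ 7]\,12\\
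\to\ &K'\ 5\,[4\ 9\ 10\ D\ 1][6\ 7\ 8\ K''\ 3]\,2\ 11\ 12\\
\to\ &K'\ 5\ 6\ 7\ 8\ K''\,[3\ 4\ 9\ 10][D\ 1\ 2]\,11\ 12\\
\to\ &K'\,[5\ 6\ 7\ 8][K''\ D\ 1\ 2\ 3\ 4]\,9\ 10\ 11\ 12\\
\to\ &K\ D\ 1\ 2\ \cdots\ 12 .
\end{aligned}
\end{equation}
The blocks $1,\dots,13$ have merged into one, and $N_{k-4}$ remains.

\step{(4) The double pair.} By a half-turn, we may take the block among $0,\dots,5$. If it is one of $1,\dots,5$, move $11\ 10\ 9\ 8$ to a fixed gap inside it. Four letters remain. The letter at the gaps $11|10$, $9|8$, $7|0$ now crosses the first pair, so five more moves suffice by Lemma~\ref{lem:small}. For the block $0=0'0''$, make the moves
\begin{equation}\label{eq:double}
\begin{aligned}
&0'\ 0''\,[5\ 4\ 3\ 2][1\ 6\ 11\ 10\ 9\ 8]\,7\\
\to\ &0'\,[0''\ 1\ 6\ 11\ 10][9\ 8\ 5\ 4]\,3\ 2\ 7\\
\to\ &0'\ 9\ 8\ 5\,[4\ 0''\ 1][6\ 11\ 10\ 3]\,2\ 7\\
\to\ &0'\ 9\,[8\ 5\ 6\ 11][10\ 3\ 4\ 0''\ 1\ 2\ 7]\\
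\to\ &0'\,[9\ 10\ 3\ 4][0''\ 1\ 2\ 7\ 8]\,5\ 6\ 11\\
\to\ &0\ 1\ 2\,[7\ 8\ 9\ 10][3\ 4\ 5\ 6]\,11\\
\to\ &0\ 1\ \cdots\ 11 .
\end{aligned}
\end{equation}
This completes the four cases.
\end{proof}

Omitting one move from two such sequences leaves excess at most $4+4-8=0$. We can do so in three situations.

\begin{lemma}\label{lem:combine}
Let $\Gamma$ and $\Delta$ denote units with no common letter. A good sequence exists in each of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ is a necklace or a twisted necklace, and $\Delta$ lies in one block of $\Gamma$ or in a gate of $\Gamma$ made of two blocks.
\item[(b)] $\Gamma$ is a double pair, and $\Delta$ lies in the union of its blocks $0$ and $6$.
\item[(c)] $\Gamma=N_k$, and either $k\ge7$, or $k=6$ and an interleaving pair lies in one block of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We choose a sequence for $\Gamma$ from Lemma~\ref{lem:open}, and a segment $H$ of its result that contains $\Delta$. If $\Gamma=N_k$ with $k\ge6$, use \eqref{eq:long} with $\Delta$ inside $H=K$. Otherwise, if $\Delta$ lies in one block, let $H$ be that block. In the remaining case $\Delta$ lies in a gate with blocks $L,M$. We then use case (1) with that gate free, and put $H=ML$. The contraction glues the end of $M$ to the start of $L$, and this gap is never cut again. In each case, the cyclic word of $\Delta$ is the same after the sequence as before.

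Let $I$ be the block of $\Delta$ that, in the result, contains everything outside $H$. Take a sequence $\mathcal S$ for $\Delta$ that is open at $I$, with its gap $\gamma$ from Lemma~\ref{lem:share}. Run the sequence for $\Gamma$ with its cut at $\gamma$, and consider the last move that reunites the two sides of $\gamma$. After this move $H$ is whole. The other two gaps created by the move are not interior to $H$, so the move returns a segment $J$ from $\gamma$ to $I$.

Omit that move and perform $\mathcal S$ as in Lemma~\ref{lem:share}. The remaining moves for $\Gamma$ cut only inside $I$, which is whole again, so they can be made afterwards.

(b) Let $I$ be the block of $\Delta$ containing the segment $5\,4\,3\,2\,1$ of $\Gamma$, and take $\mathcal S$ and $\gamma$ as before. A reflection of $\Gamma$ preserves this segment and exchanges $0$ with $6$, so we may assume that $\gamma$ lies in $0$. Run \eqref{eq:double} with its cut at $\gamma$. Its fifth move returns $J=9\ 10\ 3\ 4$ from $\gamma$ to the stretch between $0$ and $6$, and hence to $I$. Omit it and perform $\mathcal S$. The sixth move applies an oriented letter with two occurrences in $I$. That letter is still oriented after $\mathcal S$, and we apply it then.

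(c) If $k=6$, number the blocks so that the given pair lies in the last run. Let $\Delta$ be the $N_{k-4}$ left by \eqref{eq:long}, together with the given pair if $k=6$. This is a unit, and $I=1\,2\cdots13$ is one of its blocks. Take the sequence $\mathcal S$ open at $I$ from Lemma~\ref{lem:open}. Its opening move is its first move. The other two cuts of that move lie in the given pair if $k=6$, and inside runs other than $15\ 14\ I$ if $k\ge7$. So $\gamma$ lies in $K$. Run \eqref{eq:long} with its cut at $\gamma$. Its last move returns $J=5\,6\,7\,8$ from $\gamma$ to $I$, and can be omitted.
\end{proof}

\subsection*{Configuration analysis}

A nonempty configuration is \emph{full} if every arc of each of its letters is linked by one of its letters. Components of a stable arrangement are full, by Lemma~\ref{lem:link}.

\begin{lemma}\label{lem:neck}
In a stable arrangement, let $\Lambda$ be a full configuration containing neither an interleaving pair nor a twisted necklace. Then $\Lambda$ contains a necklace $\Gamma$. If $\Lambda\ne\Gamma$, another necklace lies in a gate of $\Gamma$.
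\end{lemma}
\begin{proof}
We consider only letters of $\Lambda$. By Lemma~\ref{lem:gate}, no letter occurs exactly twice in a gate. Every letter $b$ has at least two gates, because a letter linking one gate misses another arc. It cannot have three, because a letter crossing $b$ occurs exactly twice in some arc. Number the occurrences of $b$ so that its \emph{left gate} runs from $b_1$ to $b_2$ and its \emph{right gate} from $b_2$ to $b_3$. The word \eqref{eq:pair} then reads
\[
b_1\ b_2\ a_1\ b_3\ a_2\ a_3 ,
\]
and we write $b\to a$. Thus a letter linking a right gate has only its first occurrence there, and a letter linking a left gate has only its last. By fullness, every letter has an incoming and an outgoing arrow.

Take a shortest directed cycle $\Gamma$. It has length at least $3$, and only consecutive letters on it cross. Let $b\to a\to e$ lie on it. The letters of $\Gamma\setminus\{b\}$ that do not cross $b$, if there are any, form a connected set containing $e$. They lie in one arc of $b$. This arc is not a gate, since $e_1$ lies between $a_2$ and $a_3$. So each gate holds exactly one occurrence of a letter of $\Gamma$, and $\Gamma$ is a necklace.

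Now let $e\in\Lambda\setminus\Gamma$. The gates of $\Gamma$ cover all its blocks, so $e_2$ lies in a gate $X$, say a right gate. Then $e$ does not link $X$, and so lies entirely in $X$. If $z\to e$, then $z$ meets $X$, and $z_2,z_3$ lie in different arcs of $e$. They cannot both be outside $X$. So $z$ does not link $X$ either, and lies entirely in it. Repeating this argument gives a directed cycle inside $X$, and a shortest such cycle is a necklace. Left gates are handled by reflection.
\end{proof}

\begin{lemma}\label{lem:twist}
If a stable arrangement $\pi$ contains a twisted necklace that is not a component, then $\pi$ has a good sequence.
\end{lemma}
\begin{proof}
Use the notation \eqref{eq:T}, and let $\pi'$ be the result of removing $T$. In $\pi'$ the cyclic order of $A,\dots,F$ is reversed. Below, $e,f,g$ denote letters of the component of $T$ that are not in $T$. No two letters of this component interleave, by Lemma~\ref{lem:inter}. By Lemma~\ref{lem:gate}, no letter outside $T$ links an arc $pqp$, $qpq$, $rsr$ or $srs$. So a letter meeting a numbered block lies inside that block. In each step we either find a good sequence or obtain the stated restriction.

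\step{Step 1: no letter meets three blocks.} Consider the moves
\begin{equation}\label{eq:three}
\begin{aligned}
&F\ A\,[6\ 5\ 4\ B\ 3][2\ 1\ C\ D]\,E
\ \to\ F\,[A\ 2][1\ C\ D\ 6\ 5\ 4\ B]\,3\ E\\
\to\ &[F\ 1][C\ D\ 6\ 5\ 4\ B\ A]\,2\ 3\ E
\ \to\ C\ D\ 6\ 5\ 4\ (B\ A\ F\ 1\ 2\ 3\ E).
\end{aligned}
\end{equation}
They reverse every triple from $A,\dots,F$ that does not contain both $C$ and $D$. Their reflection reverses every triple that does not contain both $A$ and $F$. A letter meeting three blocks therefore gives a $(4,3)$-sequence.

\step{Step 2: no letters $e,f$ interleave in $\pi'$.}
Suppose that they do. Since they do not interleave in $\pi$, together they meet at least three blocks. Since they cross in $\pi'$, each of them then meets two. By reflection, one of them meets $C$ or $D$. The moves \eqref{eq:three} turn $T$ into an interleaving pair that this letter crosses. The pair and $e,f$ form a closed configuration, because the two pairs can be removed in turn. Lemma~\ref{lem:small} completes an $(8,6)$-sequence.

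In particular, the following pattern cannot occur:
\begin{quote}
$(\dagger)$ $e$ and $f$ form $efef$ in one block, and their third occurrences lie in two other, different blocks.
\end{quote}
Indeed, such letters interleave in exactly one of $\pi$ and $\pi'$.

By Lemma~\ref{lem:gate} and Step 1, a letter $e$ occurring exactly twice in a gate of $T$ would produce $(\dagger)$. Apart from numbered blocks, four gates of $T$ consist of $F\cup A$, $A\cup B$, $B\cup C$ and $C\cup D$. So if $e$ occurs twice in a block $P$ and once in another block $Q$, then
\begin{equation}\label{eq:types}
P=E,\qquad\text{or}\qquad (P,Q)=(D,C),\qquad\text{or}\qquad (P,Q)=(F,A).
\end{equation}

\step{Step 3: the case $P=E$ does not occur.}
Suppose that it does, and let $f$ link the arc of $e$ inside $E$. Then $f$ misses another arc of $e$, which is therefore a gate. By Lemma~\ref{lem:gate}, a gate cannot contain $pqpq$ together with exactly one further occurrence of $p$ or $q$. The same holds for $rsrs$. This excludes $Q=B$, so by reflection $Q\in\{C,D\}$. It also shows that the arc of $e$ from $E$ to $Q$ is not a gate. Hence $f$ misses the arc of $e$ from $Q$ to $E$.

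The arc of $e$ inside $E$ is a gate of the pair $e,s$. The other gate of that pair is $srs$, which only $r$ links. By Lemma~\ref{lem:gate}, $f$ occurs just once in the former gate. By \eqref{eq:types} it occurs again later in $E$, so $E$ contains $efef$. By $(\dagger)$ its third occurrence is in $E$ or $Q$. In $Q$ it would precede $e$, making the arc of $f$ from $E$ to $Q$ a gate, which is excluded as it was for $e$. So the six letters form the word
\[
p\,F\,r\ pqpq\ rsrs\ qe\ s\ efe\ f\,Y\,f\,R ,
\]
with $eq$ in place of $qe$ if $Q=C$. Only three of their blocks, $F$, $Y$ and $R$, are displayed. We reduce these six letters to one in seven moves, in two ways.

For the first way, contract $s,e$ with the gate $srs$ free and use Lemma~\ref{lem:free}(b) on $r$. Then contract $q,f$ with $Y$ free, calling the new letter $u$. This makes $t$ oriented, and applying $t$ makes $p$ oriented. Apply $p$. The words after $3$, $5$, $6$ and $7$ moves are
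\[
t\,q\,fYf\,R\,p\,F\,t\,pqpq\,t\,f,\qquad
u\,p\,u\,t\,R\,p\,F\,t\,p\,t\,u\free{Y},\qquad
R\,p\,F\,u\free{Y}u\,p\,u\,p,\qquad
u\free{Y}\,uR\,uF .
\]

For the second way, write $E=E'LR$, where $L$ runs from the first $f$ to the last. Make the first five moves of \eqref{eq:openT} with $E''=LR$. With $J=A\,F\,1\,2$, the result contains $B\,[3\,E'][JL]\,R$. Make the marked move. The outcome is $\pi'$ with $L$ moved to the gap $2|3$. In $\pi'$ this gap lies in the gate of $e$ missed by $f$. So we have made the first move of a contraction of $e,f$ in $\pi'$. A seventh move completes the contraction and gives $uF\,uR\,uY$.

In both outcomes the arcs of $u$ are the three cycles into which the successor rule divides the blocks of the six letters. The two outcomes have these arcs in opposite cyclic orders. Let $g$ link $Y$. If $g$ meets all three arcs, it is oriented in one of the outcomes. If it does not, Lemma~\ref{lem:free}(c) applies to the first outcome. Either way we have an $(8,6)$-sequence.

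\step{Step 4.}
Some letter $e$ crosses a letter of $T$. By \eqref{eq:types}, Step 3 and reflection, we may assume that it meets $C$ and $D$. Moreover, every letter meeting $C\cup D$ lies in $C\cup D$. In $\pi'$ the blocks $D,C$ are consecutive. So the component $\Lambda$ of $e$ in $\pi'$ lies in $C\cup D$, its letters are unoriented, and it has the same cyclic word in $\pi$ as in $\pi'$. It is full by Lemma~\ref{lem:link}. It contains no interleaving pair, since in $\pi$ it is part of the component of $T$. By Lemma~\ref{lem:neck}, it contains a necklace or a twisted necklace. This unit lies in the gate $C\,q\,D$ of $T$, and Lemma~\ref{lem:combine}(a) applies.
\end{proof}

\begin{corollary}\label{cor:good}
Suppose that a stable arrangement has no good sequence. Then each of its components is an interleaving pair, a necklace or a twisted necklace, and its norm is at most $7$.
\end{corollary}
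\begin{proof}
The first claim follows from Lemmas~\ref{lem:inter}, \ref{lem:twist}, \ref{lem:neck} and~\ref{lem:combine}(a). By Lemma~\ref{lem:combine}(a), at most one component is not a pair. Assume that the norm is at least $8$.

Suppose that there is such a component $\Lambda$. If there is at most one pair, Lemma~\ref{lem:combine}(c) applies. Otherwise take two pairs, which form a double pair. If they lie in the same block of $\Lambda$, part (a) applies. If they do not, $\Lambda$ lies in the blocks $0$ and $6$ of the double pair, and part (b) applies.

If all components are pairs, take four of them. Since they do not cross one another, at least two of them each occupy six consecutive positions in the word of the four. The other two lie in the blocks $0$ and $6$ of this double pair, and part (b) applies.
\end{proof}

\subsection*{The upper bound}

\begin{theorem}\label{th:upper}
An arrangement of $O(n)$ symbols and norm $m$ can be sorted with at most $(11m+6)/8$ moves, and with one move if $m=1$. The moves can be found in time $O(n^5)$.
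\end{theorem}
\begin{proof}
Repeatedly simplify by Lemma~\ref{lem:simple}, glue across fixed gaps, and apply a good sequence supplied by instability or by the proof of Corollary~\ref{cor:good}. These steps have total excess at most $0$. They end with a stable arrangement of norm at most $7$ whose components are as in the corollary.

If its norm is at least $4$, it contains a unit, and this unit is not $N_3$. Lemma~\ref{lem:open} then lowers the norm by at least $4$ with excess at most $4$. The norm is now at most $3$, and Lemma~\ref{lem:small} finishes with excess at most $2$. The total excess is at most $6$, which is the stated bound.

There are $O(n)$ rounds, each on $O(n)$ symbols, and we show that a round takes time $O(n^4)$. A configuration of bounded size allows only boundedly many essentially different sequences of bounded length. So we can test stability, and look for a twisted necklace, by inspecting all sets of at most four letters. For one twisted necklace, Steps 1--3 of Lemma~\ref{lem:twist} use at most three further letters and eight moves, and we try all choices. Everything else requires only components, one more search for a twisted necklace, shortest directed cycles, and the sequences of Lemma~\ref{lem:combine}.

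Finally, every current symbol represents a possibly empty segment of the input, so each move is transferred to the input in time $O(n)$.
\end{proof}

\subsection*{The $1.375$-approximation algorithm}

The algorithm has two steps. As Silva et al.~\cite{SKRW} showed, it matters that the first step precedes simplification.
\begin{enumerate}
\item Search for two consecutive $2$-moves on the input, and apply them if they are found.
\item Sort the resulting arrangement by Theorem~\ref{th:upper}.
\end{enumerate}

\begin{theorem}\label{th:main}
The algorithm sorts every $\pi\in S_n$ with at most $\frac{11}{8}\,d_t(\pi)$ transpositions, in time $O(n^5)$.
\end{theorem}
\begin{proof}
Let $m=\norm{\pi}$. For $m\le1$ the output is optimal, so let $m\ge2$. If the search succeeds, the number of moves is at most
\[
2+\frac{11(m-2)+6}{8}=\frac{11m}{8}\le\frac{11}{8}\,d_t(\pi).
\]
If it fails, no sorting consists only of $2$-moves. Then $d_t(\pi)\ge m+1$ by Lemma~\ref{lem:lower}, and $(11m+6)/8<\frac{11}{8}\,d_t(\pi)$.

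For the search, try all $O(n^3)$ first moves. As in~\cite{Alex}, a second $2$-move can be sought in time $O(n^2)$. If there is a cycle of even length, Lemma~\ref{lem:simple} supplies one, after insertions that do not affect the count above. Otherwise a $2$-move must split one cycle into three odd cycles. This means that it cuts gaps $v,\sigma^jv,\sigma^kv$ that occur in this cyclic order, where $j$ is odd, $k$ is even, and $0<j<k$ are less than the length of the cycle. For each $v$, measure positions from $v$ and scan its cycle once. Keep the least position seen at an odd exponent, and compare it with the position at each even exponent. This takes time $O(n)$ for each $v$.
\end{proof}

\section*{Results and discussion}

Theorem~\ref{th:main} is the approximation theorem of~\cite{SKRW}, with the running time of~\cite{Alex}. The only result we have quoted without proof is the elementary Lemma~\ref{lem:lower}.

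The earlier proofs enumerate the extensions of a configuration up to nine cycles, and then enumerate the ways of nesting the components that resist. Lemmas~\ref{lem:inter}, \ref{lem:gate}, \ref{lem:neck} and~\ref{lem:twist} take the place of the first enumeration. They still distinguish cases, but few are needed, because we follow links through a whole component. Sharing handles long necklaces and takes the place of the second enumeration. It applies to all nestings because a unit can be opened at any block. It also accounts for the constant, since $11/8=(6+6-1)/(4+4)$.

The upper bound stated in~\cite{SKRW} is $11\lfloor m/8\rfloor+\lfloor 3(m\bmod 8)/2\rfloor$. It equals $\lfloor(11m+6)/8\rfloor$ unless $m\equiv1\pmod 8$, where it is smaller by one. We do not prove that smaller value for $m>1$. The approximation theorem does not need it, and the table of ratios in~\cite{SKRW} uses the same value as ours in that residue class.

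\section*{Conclusions}

We have proved that SBT has a $1.375$-approximation algorithm for all permutations, with every case and every move available for checking by hand. We have not implemented the algorithm or tried to optimize its running time. Sharing uses only the freedom to cut a block at an arbitrary point, so it may also be useful for other rearrangement problems that involve transpositions.

\end{document}
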